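# Higher gauge theory with any finite homotopy type: ground states, code distance and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullivant, Calçada, Kádár, Faria Martins and Martin proved that the ground states of the higher Kitaev model of a finite crossed module are indexed by homotopy classes of maps to its classifying space. We extend this to every connected target with finite homotopy groups and every cocycle twist, and we determine how well the degeneracy is protected. Let $\kappa$ be the least $j$ for which the model on $S^j\times S^{d-j}$ is degenerate. On the $d$-torus of side $L$, the ground space has code distance $\Theta(L^\kappa)$. The degeneracy and the gap survive all weak local perturbations if and only if $\kappa\ge1$. In particular, every higher Kitaev model in 3+1 dimensions is stable.

## 1. Previous results

Throughout, $d\ge2$ is the dimension of space.

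**Counting ground states.** The main theorem of [1] gives a basis of the ground space of the higher Kitaev model indexed by $[M,B\mathcal G]$, for a finite crossed module $\mathcal G$. Related models exist for twisted and weak 2-groups [2, 3] and for abelian chain complexes [4]. Zhu, Lan and Wen [5] introduced exactly soluble lattice models with simplicial targets and cocycle weights. The underlying field theory is Quinn's [6]. Faria Martins and Porter [7] made it explicit for crossed complexes, which do not model all finite homotopy types.

**Protection.** A count of ground states does not show that the degeneracy is robust. Bravyi, Hastings and Michalakis [8] gave two conditions that imply stability. These were verified for quantum double models by Cui et al. [9]. Qiu and Wang [10] verified them for Levin–Wen and Dijkgraaf–Witten models, and related them to the disk and annulus axioms of a TQFT.

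For reflection-positive frustration-free Hamiltonians, Liu and Zhao showed that nondegeneracy on a sphere is equivalent to local indistinguishability on a disk (see the account in [11]). Huxford and Simon [12] studied the ground states and excitations of the crossed-module model, and found symmetry-related ground states when $d=2$.

**Distance.** There is recent work on non-abelian codes with group-valued qudits [13], and there are distance bounds for abelian gauge fields twisted by cup products [14, 15]. These works also treat geometries that we do not consider.

**What is new.** Theorem 1 extends the theorem of [1], on triangulations, to all finite homotopy types and all twists. It is the result that [5, 6] lead one to expect. The main contributions are Theorems 2–4:

- a correctability theorem for handlebodies;
- the exact distance exponent for every target and twist;
- a necessary and sufficient condition for stability, which also covers the original Hamiltonian of [1].

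To my knowledge these are new. The gluing formalism is a lattice form of the one in [6, 16]. Comparing state spaces one handle at a time is a familiar TQFT technique; see [17].

## 2. The model and the theorems

### Targets and twists

Let $X$ be a connected Kan complex with every $X_n$ finite. Call $X$ *uniform* if, for each $n$, all homotopy classes rel boundary of $n$-simplices have the same size $c_n$. We always assume this.

This does not restrict the homotopy type. A connected space with finite homotopy groups has a minimal Kan model [18, §I.10]. That model has $c_n=1$, and at most $|\pi_n|$ $n$-simplices with a given boundary, so each $X_n$ is finite by induction.

The nerve of a finite crossed module $\mathcal G=(\partial:G_2\to G_1)$ is also uniform. It has $c_1=|\operatorname{im}\partial|$ and $c_n=1$ otherwise.

A *twist* is a normalised cocycle $\omega\in Z^{d+1}(X;U(1))$.

For a finite simplicial set $K$, let $F(K)$ be the set of simplicial maps $K\to X$. This is the vertex set of the Kan complex $X^K$. A *homotopy* is a simplicial map $h:K\times\Delta^1\to X$, with ends $h_0,h_1$. For an integral $d$-chain $z$ on $K$, put
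$$\tau_z(h)=\omega\big(h_*(z\times\Delta^1)\big).$$
We consider functions $\psi:F(K)\to\mathbb C$ obeying
$$\psi(h_1)=\tau_z(h)\,\psi(h_0).\tag{1}$$
When $z$ is a cycle, $Z(K,z)$ denotes the space of functions obeying (1) for all $h$.

A class in $[|K|,|X|]$ is *admissible* if $\langle G^*\omega,[z]\times[S^1]\rangle=1$ for every $G:|K|\times S^1\to|X|$ whose restriction to $|K|\times\mathrm{pt}$ lies in that class. If $\omega=1$, all classes are admissible.

### The Hamiltonian

Let $K$ be a finite simplicial complex with compatible orders on the vertices of its simplices. Let $z$ be a $d$-cycle on $K$. Put one qudit on each simplex:
$$\mathcal H=\bigotimes_{\sigma\in K}\mathbb C[X_{\dim\sigma}].$$
A labelling is *flat at $\sigma$* if the faces of the label of $\sigma$ are the labels of the faces of $\sigma$. The labellings that are flat everywhere form $F(K)$.

For a set $R$ of vertices, define:

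- $N_R$, the subcomplex generated by the simplices meeting $R$;
- $\Lambda_R\subset N_R$, the subcomplex of simplices not meeting $R$;
- $z_R$, the part of $z$ on simplices meeting $R$. Its boundary is supported in $\Lambda_R$.

Let $P_R$ act on the qudits of $N_R$ as the orthogonal projection onto the functions on $F(N_R)$ that obey (1), with $z_R$, for all homotopies constant on $\Lambda_R$. Set
$$H=\sum_v\big(1-P_{\{v\}}\big).$$
Each term acts on the closed star of one vertex. Write $P$ for the projection onto $\ker H$.

**Theorem 1.**

(a) *The projections $P_{\{v\}}$ commute, $P_R=\prod_{v\in R}P_{\{v\}}$, and $\ker H=Z(K,z)$. This space has a basis, canonical up to scalars, indexed by the admissible classes in $[|K|,|X|]$.*

(b) *Suppose a homotopy equivalence $X\to X'$ pulls $[\omega']$ back to $[\omega]$. Then the two kernels are related by a local unitary circuit with ancillas. Its depth depends only on the maximal number of simplices at a vertex of $K$.*

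For $X$ the nerve of $\mathcal G$, the set $F(K)$ consists of the 2-flat configurations of [1], and homotopy is gauge equivalence [1, 19]. With $\omega=1$, $\ker H$ is therefore the ground space of [1].

### Protection

Except in Theorem 4 and its proof, manifolds are PL and oriented, and $z$ is the fundamental chain. For a closed $d$-manifold $M$, write $Z(M)$ for $Z(M,z)$ and $g(M)$ for its dimension. The number $g(M)$ counts admissible classes. So it is independent of the triangulation and orientation, and is multiplicative under disjoint union.

Suppose $\omega$ is nontrivial on some $\beta:S^{d+1}\to|X|$. Inserting $\beta$ in a small ball of $M\times S^1$ then shows that $g(M)=0$ for every nonempty $M$. **From now on we exclude this empty theory.** The constant map on $S^d$ is then admissible, because its self-homotopies factor through $(S^d\times S^1)/(S^d\times\mathrm{pt})\simeq S^{d+1}\vee S^1$. Thus $g(S^d)\ge1$.

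Define
$$\kappa=\min\{\,0\le j\le d:\ g(S^j\times S^{d-j})\ge2\,\},\qquad\min\emptyset=\infty.$$
By symmetry, $\kappa\le d/2$ or $\kappa=\infty$. Also, $\kappa\ge1$ exactly when $g(S^d)=1$.

**Theorem 2.** *Let $M$ be a closed triangulated $d$-manifold. Let $U$ be a subcomplex that is a $d$-manifold with a handle decomposition whose handles all have index less than $\kappa$. Let $R$ be the vertex set of $U$. Then*
$$P_R\,O\,P_R\in\mathbb C P_R$$
*for every operator $O$ on the qudits of $U$.*

For $L\ge3$, let $T^d_L$ be the simplicial product of $d$ directed cycles of length $L$. This is the standard triangulation of the periodic cubic lattice. The *distance* $\delta_L$ is the least number of qudits supporting an operator $O$ with $POP\notin\mathbb CP$.

Call a family of Hamiltonians on these tori *stable* if, for each $\mu>0$, there are $J,c>0$ such that the following holds for all large $L$. Let $V=\sum_CV_C$ be a sum of Hermitian operators supported on cubes $C$, with $\|V_C\|\le Je^{-\mu\,\mathrm{side}(C)}$. Then the lowest $\dim\ker H$ eigenvalues of $H+V$ lie in an interval of length at most $\mathrm{poly}(L)e^{-cL^{3/8}}$, and a gap of at least $1/2$ separates them from the other eigenvalues.

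**Theorem 3.** *Consider the model on $T^d_L$.*

(a) *If $\kappa=\infty$, the ground state is unique. Otherwise $g(T^d)\ge2$ and*
$$\binom d\kappa^{-1}L^\kappa\ \le\ \delta_L\ \le\ C_d\,L^\kappa,$$
*where $C_d$ depends only on $d$.*

(b) *The model is stable if and only if $g(S^d)=1$. If $g(S^d)\ge2$, there is a projection $\Pi$ on one unit cube such that $H+\varepsilon\Pi$ splits the ground space by exactly $\varepsilon$, for all $0<\varepsilon<1$.*

(c) *If $\omega=1$, then*
$$\kappa=\min\{\min(i,d-i):\ 1\le i\le d,\ \pi_i(X)\ne0\}.$$
*In particular, the untwisted model is stable if and only if $\pi_d(X)=0$.*

The last theorem concerns the Hamiltonian of [1] itself. Its Hilbert space is the fake-flat subspace of $\bigotimes_{\rm edges}\mathbb C[G_1]\otimes\bigotimes_{\rm plaquettes}\mathbb C[G_2]$. Local operators and perturbations are compressed to that subspace. The only possibly nontrivial homotopy groups of $B\mathcal G$ are $\pi_1=\operatorname{coker}\partial$ and $\pi_2=\ker\partial$.

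**Theorem 4.** *Let $\mathcal G$ be any finite crossed module.*

(a) *Suppose $d\ge3$ or $\ker\partial=1$. On any 2-lattice of a compact $d$-manifold, an operator supported in the interior of a cellularly embedded $d$-ball compresses to a scalar on the ground space. The higher Kitaev Hamiltonian is stable on $T^d_L$ and on the periodic cubic lattice.*

(b) *If $d=2$ and $\ker\partial\ne1$, it is not stable on $T^2_L$.*

(c) *If $\partial$ is not an isomorphism, its distance on $T^d_L$ is $\Theta(L^\kappa)$, with $\kappa$ as in Theorem 3(c). For $d=3$ this is $\Theta(L)$.*

In (a), both the ball and its boundary are required to be subcomplexes.

## 3. Commuting projections

We use two properties of $\tau=\tau_z$.

First, $\tau(h)$ is a product over the $d$-simplices $\sigma$ of $z$. The factor of $\sigma$ depends only on $h|_{\sigma\times\Delta^1}$. It equals $1$ when $h$ is constant on $\sigma$, since $\omega$ is normalised.

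Second, suppose $G:K\times\Delta^2\to X$ is constant in the $\Delta^2$ direction on a subcomplex supporting $\partial z$. Then
$$\tau(d_1G)=\tau(d_0G)\,\tau(d_2G).\tag{2}$$
To see this, evaluate the cocycle $G^*\omega$ on $\partial(z\times\Delta^2)=\partial z\times\Delta^2\pm z\times\partial\Delta^2$. The first summand maps to degenerate simplices.

For a subcomplex $A\subset K$, restriction $X^K\to X^A$ is a Kan fibration [18, §I.5]. Write $\mathrm{Ext}(a)\subset F(K)$ for the set of extensions of $a\in F(A)$. The next lemma replaces the action of the gauge group.

**Lemma 5 (transport).** *Let $A,B\subset K$ be subcomplexes. Let $k$ be a homotopy on $A$ from $a_0$ to $a_1$ that is constant on $A\cap B$. Then there are homotopies $h^f$ on $K$, for $f\in\mathrm{Ext}(a_0)$, such that:*

- *$h^f$ starts at $f$, extends $k$, and is constant on $B$;*
- *$f\mapsto h^f_1$ is a bijection $\mathrm{Ext}(a_0)\to\mathrm{Ext}(a_1)$.*

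*Proof.* This is clear if $K=A\cup B$. Add the remaining simplices in order of dimension.

Consider a new $n$-simplex and a labelling of the earlier complex. We already have a homotopy on the boundary of the simplex, from $b_0$ to $b_1$ say. Path lifting in $X^{\Delta^n}\to X^{\partial\Delta^n}$ gives a bijection between the components of the fibres over $b_0$ and $b_1$. By horn filling, any two vertices of corresponding components are joined by an edge lying over the given homotopy.

Every component has exactly $c_n$ vertices. Choose bijections between the vertex sets of corresponding components, and choose such an edge for each matched pair. ∎

Let $W_A\subset\ell^2F(K)$ be the space of functions obeying (1) for all homotopies constant on $A$. Let $\Pi_A$ be the orthogonal projection onto it.

**Lemma 6.** *If $\partial z$ is supported in $A\cap B$, then $\Pi_A\Pi_B=\Pi_{A\cap B}$.*

*Proof.* We have $W_A=\bigoplus_{a\in F(A)}W(a)$, where $W(a)\subset\ell^2\mathrm{Ext}(a)$. Take $k$ and $h^f$ as in Lemma 5. Define a unitary
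$$\Gamma:\ell^2\mathrm{Ext}(a_0)\to\ell^2\mathrm{Ext}(a_1),\qquad(\Gamma\varphi)(h^f_1)=\tau(h^f)\varphi(f).$$

We claim that, for $\varphi\in W(a_0)$ and *every* homotopy $h$ extending $k$,
$$(\Gamma\varphi)(h_1)=\tau(h)\varphi(h_0).\tag{3}$$
Write $h_1=h^f_1$. Fill the horn formed by $h$ and $h^f$ over a degenerate 2-simplex on $k$. This gives a homotopy $u$ from $h_0$ to $f$ that is constant on $A$. By (2), $\tau(h)=\tau(u)\tau(h^f)$. Since $\varphi(f)=\tau(u)\varphi(h_0)$, equation (3) follows.

Next let $u'$ be a homotopy that is constant on $A$ and starts at $h^f_1$. Horn filling composes $h^f$ and $u'$ into a lift of $k$. Applying (2) and (3) to this lift gives $(\Gamma\varphi)(u'_1)=\tau(u')(\Gamma\varphi)(u'_0)$. Hence $\Gamma W(a_0)\subset W(a_1)$.

There is also a homotopy from $a_1$ to $a_0$ that is constant on $A\cap B$. So the two spaces have equal dimension, and $\Gamma W(a_0)=W(a_1)$. Thus $\Gamma$ intertwines the orthogonal projections onto them.

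Now let $\psi\in W_B$. Each $h^f$ is constant on $B$, so $\Gamma$ carries $\psi|_{\mathrm{Ext}(a_0)}$ to $\psi|_{\mathrm{Ext}(a_1)}$. The same is therefore true of $\Pi_A\psi$. By (3), $\Pi_A\psi$ obeys (1) for every extension of $k$. Since $k$ was arbitrary, $\Pi_A\psi\in W_{A\cap B}$.

Finally, $W_{A\cap B}\subset W_A\cap W_B$, so $\Pi_A\Pi_B=\Pi_{A\cap B}\Pi_A\Pi_B=\Pi_{A\cap B}$. ∎

**Proof of Theorem 1(a).** The operator $P_R$ enforces flatness at the simplices meeting $R$ and changes only their labels. So it commutes with the flatness projection of every simplex. Hence $P_RP_{R'}$ vanishes on labellings that are not flat on $N=N_{R\cup R'}$, and it preserves $\ell^2F(N)$.

Let $A,A'\subset N$ consist of the simplices missing $R$ and $R'$ respectively. Then $N=N_R\cup_{\Lambda_R}A$, so $P_R$ acts on $\ell^2F(N)$ as $\Pi_A$. Likewise $P_{R'}$ acts as $\Pi_{A'}$. Since $A\cap A'=\Lambda_{R\cup R'}$, Lemma 6 gives
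$$P_RP_{R'}=P_{R\cup R'}.$$
This proves commutativity and the product formula. Taking all vertices gives $\ker H=Z(K,z)$.

By (2), $\tau$ is a functor from the fundamental groupoid of $X^K$ to $U(1)$. The solutions of (1) supported on a given component form a line if $\tau$ is trivial on its loops, and are zero otherwise. Since $X^K$ models $\mathrm{Map}(|K|,|X|)$, the first case is exactly admissibility. ∎

**Proof of Theorem 1(b).** There is a deformation retraction $r:X\to X_{\min}$ onto a minimal complex that is also a trivial Kan fibration. Homotopy equivalences of minimal complexes are isomorphisms. Both facts are in [18, §I.10]. It therefore suffices to treat a change of $\omega$ by a coboundary, and pullback along $r$.

Multiplying $\omega$ by $\delta\beta$ multiplies the solutions of (1) by $\prod_\sigma\beta(f(\sigma))^{\pm z_\sigma}$. This is a product of one-qudit phases.

For $r$, fix an $n$-simplex of $X_{\min}$ and a lift of its boundary. Its lifts with that boundary exist and are homotopic rel boundary, because $r$ is a trivial fibration. By minimality they form a whole homotopy class, so there are exactly $c_n$ of them.

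For each simplex of $K$, in order of dimension, prepare in an ancilla the uniform superposition of these lifts. This gate is controlled by the simplex's $X_{\min}$-label and the new labels of its faces. At the end, erase each $X_{\min}$-label, which is a function of the new label.

This circuit has the stated depth and sends $\psi$ to a constant multiple of $\psi\circ r$. It identifies the kernels because $X^K\to X_{\min}^K$ is a homotopy equivalence compatible with $\tau$. ∎

## 4. Gluing and surgery

Let $A,B,C$ be complexes containing a common subcomplex $Y$. Let $z_A,z_B,z_C$ be $d$-chains on them with the same boundary, supported in $Y$. Put
$$Z(A,B)=Z(A\cup_YB,\ z_A-z_B).$$
Regard $\varphi\in Z(A,B)$ as a matrix $\varphi(a,b)$ indexed by $F(A)\times F(B)$. Its entries are zero unless $a|_Y=b|_Y$. For homotopies $h$ on $A$ and $h'$ on $B$ that agree on $Y$, rule (1) reads
$$\varphi(h_1,h'_1)=\tau_{z_A}(h)\,\tau_{z_B}(h')^{-1}\varphi(h_0,h'_0).\tag{4}$$
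In particular, the adjoint $\varphi^\dagger$ lies in $Z(B,A)$.

**Lemma 7 (gluing).** *If $\varphi\in Z(A,B)$ and $\chi\in Z(B,C)$, then the matrix product $\varphi\chi$ lies in $Z(A,C)$.*

*The conclusion also holds if $\partial z_B$ has an extra part on a subcomplex $\Lambda\subset B$ disjoint from $Y$, and $\varphi,\chi$ obey (4) only for homotopies constant on $\Lambda$.*

*Proof.* Let $h$ on $A$ and $h''$ on $C$ restrict to the same homotopy $k$ on $Y$. Apply Lemma 5 in $B$ to get homotopies $h^b$ that extend $k$ and are constant on $\Lambda$. Reindexing by the bijection $b\mapsto h^b_1$ gives
$$(\varphi\chi)(h_1,h''_1)=\sum_b\varphi(h_1,h^b_1)\,\chi(h^b_1,h''_1).$$
Apply (4) to both factors. The phases $\tau_{z_B}(h^b)^{\mp1}$ cancel, leaving $\tau_{z_A}(h)\,\tau_{z_C}(h'')^{-1}(\varphi\chi)(h_0,h''_0)$. ∎

For a compact $d$-manifold $U$, take $Y=\partial U$. Then $Z(U,U)$ is the ground space of the double $\mathbb DU=\partial(U\times[0,1])$. By Lemma 7 it is also a $*$-algebra of operators on the qudits of $U$, extended by zero on non-flat labellings.

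If $M=U\cup_{\partial U}E$, give $E$ the negative of its fundamental chain. Then $Z(M)=Z(U,E)$, and **the algebra $Z(U,U)$ preserves the ground space of $M$**.

**Lemma 8 (surgery).** *Let $M'$ arise from a closed $d$-manifold $M$ by an oriented surgery that replaces $B=S^{j-1}\times D^{d-j+1}$ with $B'=D^j\times S^{d-j}$. If $j<\kappa$, then $g(M')\le g(M)$.*

For $j=0$, we read $B=\emptyset$ and $B'=S^d$.

*Proof.* Write $M=B\cup E$ and $M'=B'\cup E$. Triangulate the three pieces compatibly along their common boundary. Since $B\cup B'=S^d$, there is a nonzero $u\in Z(B,B')$. Lemma 7 gives a linear map
$$Z(B',E)\to Z(B,E),\qquad\psi\mapsto u\psi.$$

Suppose $u\psi=0$ with $\psi\ne0$. Both $u^\dagger u$ and $\psi\psi^\dagger$ are nonzero elements of $Z(B',B')$. That space has dimension $g(S^j\times S^{d-j})\le1$, so they are proportional. Their product is zero, so $(u^\dagger u)^2=0$. This is impossible for a nonzero Hermitian matrix. Hence the map is injective. ∎

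**Proof of Theorem 2.** Attaching a $j$-handle to $U$ attaches a $j$-handle to $U\times[0,1]$. This changes $\mathbb DU$ by the surgery of Lemma 8. Starting from $g(\emptyset)=1$, we obtain
$$\dim Z(U,U)=g(\mathbb DU)\le1.\tag{5}$$

Write $N_R=U\cup_{\partial U}E$. The subcomplex $\Lambda_R\subset E$ is disjoint from $U$. Let $\psi,\psi'$ lie in the range of $P_R$. For each labelling $o$ of the simplices outside $N_R$, they give matrices $\psi_o,\psi'_o$ on $F(U)\times F(E)$. These obey (4) for homotopies constant on $\Lambda_R$.

Each simplex of $\partial U$ is a face of a simplex of $N_R$ outside $U$. So, by flatness, the labels outside $U$ determine those on $\partial U$. The partial trace over the qudits outside $U$ is therefore
$$\operatorname{Tr}_{U^c}|\psi\rangle\langle\psi'|=\sum_o\psi_o\,\psi_o'^{\,\dagger}.$$
By Lemma 7 this lies in $Z(U,U)$.

We may assume $P_R\neq0$. By (5), $Z(U,U)$ is then spanned by one density matrix $\rho$. Taking traces gives $\operatorname{Tr}_{U^c}|\psi\rangle\langle\psi'|=\langle\psi'|\psi\rangle\rho$. Hence $P_ROP_R=\operatorname{Tr}(O\rho)P_R$. ∎

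## 5. The torus

### A separating ground state

The splitting $\Sigma(A\times B)\simeq\Sigma A\vee\Sigma B\vee\Sigma(A\wedge B)$ [20, §4.I] has two standard consequences. The space $\Sigma T^j$ is homotopy equivalent to a wedge of spheres, and the attaching map of the top cell of $T^j$ has null-homotopic suspension.

Let $c:T^j\to S^j$ collapse the complement of an open disk. The second consequence and the Puppe sequence give, for any based space $\mathcal Y$:
$$\text{if }\alpha\in\pi_j(\mathcal Y)\text{ and }\alpha\circ c\text{ is null-homotopic, then }\alpha=0.\tag{6}$$
A free null-homotopy suffices here, since $\pi_1(\mathcal Y)$ fixes the constant based class.

**Lemma 9.** *Let $1\le j\le d$, and let $Q$ be a closed triangulated $(d-j)$-manifold, a point if $j=d$. Let $M=Q\times T^j_L$ and $U=Q\times I^j$, where $I^j$ is a unit cube. Then there is $\Psi\in Z(M)$ such that*
$$Z(U,U)\to Z(M),\qquad O\mapsto O\Psi$$
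*is injective. In particular, $g(Q\times S^j)\le g(Q\times T^j)$.*

*Proof.* Put $\mathcal Y=X^Q$. Maps from $M$ and from $\mathbb DU=Q\times S^j$ to $X$ are maps from $T^j$ and $S^j$ to $\mathcal Y$. The phase of a self-homotopy is computed, up to an overall inversion, by the homomorphism
$$\omega':H_{j+1}(\mathcal Y)\to U(1),\qquad y\mapsto\omega\big(\mathrm{ev}_*([Q]\times y)\big).$$
Call a component of $\mathcal Y$ *good* if $\omega'$ is trivial on its spherical classes.

No map of $S^j$ into a bad component is admissible. Indeed, we can insert a sphere with $\omega'\neq1$ in a small ball of $S^j\times S^1$.

A constant map of $T^j$ into a good component is admissible. Indeed, its self-homotopies factor through $(T^j\times S^1)/(T^j\times\mathrm{pt})\simeq\Sigma T^j\vee S^1$, whose homology is spherical.

Choose a vertex $q$ in each good component. Let $E$ be the closure of $M\setminus U$. Write $q_U$ and $q_E$ for the pullbacks of $q$ to $U$ and $E$. Let $\Psi$ be the ground state that is supported on the classes of the constant maps $(q_U,q_E)$ and equals $1$ at each of these maps.

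For $O\in Z(U,U)$ and $s'\in F(U)$ we have
$$(O\Psi)(s',q_E)=\sum_sO(s',s)\,\Psi(s,q_E).$$
A labelling $s$ that agrees with $q_U$ on $\partial U$ defines a class $\alpha\in\pi_j(\mathcal Y,q)$, and $(s,q_E)$ represents $\alpha\circ c$. By (6), $\Psi(s,q_E)\ne0$ only if there is a homotopy $h$ from $q_U$ to $s$ that is constant on $\partial U$. In that case
$$\Psi(s,q_E)=\tau_{z_U}(h),\qquad O(s',s)=\tau_{z_U}(h)^{-1}O(s',q_U).$$
Hence $(O\Psi)(s',q_E)=n_q\,O(s',q_U)$, where $n_q\ge1$ is the number of such $s$.

So if $O\Psi=0$, then $O$ vanishes at every $(s',q_U)$. Every map of $S^j$ into the component of $q$ is homotopic to one that equals $q$ on the second hemisphere. Thus $O$ vanishes on all admissible classes, and $O=0$. ∎

Taking $j=d$ gives $g(T^d)\ge g(S^d)\ge1$.

### Proof of Theorem 3(a)

If $\kappa=\infty$, apply (5) to $U=T^d$. This gives $g(T^d)^2\le1$, so the ground state is unique. Now assume $\kappa<\infty$.

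*Upper bound.* We first show that $g(T^\kappa\times S^{d-\kappa})\ge2$. For $\kappa=0$ this follows from $g(S^d)^2\ge2$. For $\kappa\ge1$, apply Lemma 9 with $Q=S^{d-\kappa}$ and $j=\kappa$.

Apply Lemma 9 again, with $Q=T^\kappa_L$ and $j=d-\kappa\ge1$. For $U=T^\kappa_L\times I^{d-\kappa}$, the space $Z(U,U)\Psi$ then has dimension at least two. So $g(T^d)\ge2$, and some $O\in Z(U,U)$ is not a scalar on the ground space. The complex $U$ consists of $L^\kappa$ unit cubes, so it has at most $C_dL^\kappa$ simplices.

*Lower bound.* The case $\kappa=0$ is trivial, so let $\kappa\ge1$. For $x\in(\mathbb Z/L)^d$, split the $i$-th circle into the 1-handle $J_i=[x_i,x_i+1]$ and the complementary closed arc $I_i$, a 0-handle. The product handle decomposition of the torus has one handle
$$\prod_{i\in\theta}J_i\times\prod_{i\notin\theta}I_i$$
of index $|\theta|$ for each $\theta\subset\{1,\dots,d\}$. Let $U_x$ be the union of the handles of index less than $\kappa$. It is a subcomplex, and Theorem 2 applies to it.

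Each simplex lies in a unit cube $\prod_i[a_i,a_i+1]$. That cube lies in $U_x$ unless $a_i=x_i$ for at least $\kappa$ indices $i$. For uniformly random $x$, this exception has probability at most $\binom d\kappa L^{-\kappa}$.

By the union bound, any set of fewer than $L^\kappa/\binom d\kappa$ simplices lies in some $U_x$. Since $P\le P_R$, every operator $O$ supported on such a set satisfies $POP\in\mathbb CP$. ∎

### Proof of Theorem 3(b)

We use [8, Theorem 1] in the following form.

**Stability theorem (Bravyi–Hastings–Michalakis).** *Consider Hamiltonians on $(\mathbb Z/L)^d$ with bounded site dimension and nonzero kernel. Suppose they are sums of commuting projections of bounded range, with boundedly many terms per site. Suppose there is a constant $w$ such that*
$$P'OP'\in\mathbb CP'\tag{7}$$
*whenever $O$ is supported in a cube $C$ of side at most $L/2$, and $P'$ projects onto the common kernel of the terms within distance $w$ of $C$. Then the family is stable.*

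To match the formulation in [8], group sites into blocks with sides between $\ell$ and $2\ell$, for a large constant $\ell$. Assign each term to the $2\times\dots\times2$ cube of blocks whose central corner is nearest. The resulting sums $G_A$ commute and satisfy $G_A\ge0$ and $G_A^2\ge G_A$, as [8, §2.1] requires.

Since $P\le P'$, condition (7) implies their TQO-1. It also shows that the local and global ground projections have the same normalised reduction to $C$, which implies their TQO-2.

Now place each qudit at the first vertex of its simplex. If $g(S^d)=1$, then $\kappa\ge1$. A cube is a single 0-handle, so Theorem 2, applied to a slightly larger cube, gives (7). The model is therefore stable.

If $g(S^d)\ge2$, then $\kappa=0$. By the proof of (a), for a unit cube $U$ the $*$-algebra $Z(U,U)$ preserves the ground space and does not act on it by scalars. So some Hermitian element has two distinct eigenvalues there, and at least one is nonzero. Let $\Pi\in Z(U,U)$ be the spectral projection of such a nonzero eigenvalue.

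Then $H+\varepsilon\Pi$ preserves $\ker H$ and has both eigenvalues $0$ and $\varepsilon$ on it. On the orthogonal complement it is at least $1$. The splitting is therefore $\varepsilon$ for every $L$, and the model is not stable. ∎

### Proof of Theorem 3(c)

Let $m$ be the stated minimum. If $\pi_i(X)\ne0$, then $S^i\times S^{d-i}$ has an essential map to $X$, because it retracts onto $S^i$. Hence $\kappa\le m$.

Now let $j<m$. The positive-dimensional cells of $S^j\times S^{d-j}$ have dimensions among $j$, $d-j$ and $d$. The corresponding homotopy groups of $X$ vanish, so every map is null-homotopic. Hence $\kappa\ge m$. ∎

## 6. The original higher Kitaev Hamiltonian

We prove Theorem 4, using the following facts from [1, §§4–5].

- Gauge transformations have parameters on vertices and edges. They form a group acting on the fake-flat configurations.
- The transformed label of a cell depends only on the labels and parameters in its closure.
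- The Hamiltonian is a sum of commuting projections. They impose invariance at vertices and edges, and 2-flatness at 3-cells.
- The ground space consists of the gauge-invariant functions on 2-flat configurations. Its dimension is $|[M,B\mathcal G]|$.

The gauge action and the commutation relations apply equally to subcomplexes of a 2-lattice.

**Extension to the tensor product.** Let $\Phi_p$ project onto the labellings that are fake-flat at the plaquette $p$. Multiply each vertex or edge operator by the $\Phi_p$ of all plaquettes containing that vertex or edge. Multiply each 2-flatness operator by the $\Phi_p$ of the plaquettes of its 3-cell.

The results are local projections on the full tensor product, and they commute with every $\Phi_p$. They also commute with each other. Indeed, both products of two of them vanish unless all the plaquettes involved are fake-flat. On the remaining labellings, the relations of [1] apply to the subcomplex generated by the cells involved.

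Let $\tilde H$ be the sum of the complements of these projections and of the $\Phi_p$. It restricts to the Hamiltonian of [1] on the fake-flat subspace, and it has the same kernel.

**Proof of (a).** Let $U$ be the ball. Let $\psi,\psi'$ be annihilated by the terms of $\tilde H$ attached to cells of $U$. For labellings $s,s'$ of $U$ that agree on $\partial U$, put
$$\rho(s,s')=\sum_e\psi(s,e)\,\overline{\psi'(s',e)},$$
where $e$ runs over the labellings of the cells outside $U$. Then $\rho$ is a function on the 2-flat configurations of the 2-lattice $\mathbb DU\cong S^d$.

A gauge transformation of $\mathbb DU$ is a pair of gauge transformations of $U$ that agree on $\partial U$. Extend both by trivial parameters outside $U$. They fix $\psi$ and $\psi'$. They also induce the same bijection of the outside labellings that are fake-flat at the plaquettes meeting $U$, because the closure of an outside cell meets $U$ only in $\partial U$. So $\rho$ is gauge invariant.

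The hypothesis says that $\pi_d(B\mathcal G)=0$. By [1], $\rho$ is therefore a multiple of the constant function on 2-flat configurations. Its trace is $\langle\psi'|\psi\rangle$, so $\rho=\langle\psi'|\psi\rangle\rho_0$ for a fixed $\rho_0$. For $O$ supported in the interior of $U$, this gives
$$\langle\psi'|O|\psi\rangle=\operatorname{Tr}(O\rho_0)\,\langle\psi'|\psi\rangle.$$
This proves the first assertion. It also proves (7) for $\tilde H$ on both lattices, so $\tilde H$ is stable.

Given a perturbation $\sum_C V_C$, replace $V_C$ by $\Phi_CV_C\Phi_C$. Here $\Phi_C$ is the product of the $\Phi_p$ whose supports meet $C$. The new perturbation $\tilde V$ has the same decay up to constants and the same compression, and it preserves the fake-flat subspace.

Along $\tilde H+t\tilde V$, for $0\le t\le1$, the projection onto the lowest band is continuous and commutes with $\prod_p\Phi_p$. Its range lies in the fake-flat subspace at $t=0$, and hence for all $t$. So the Hamiltonian of [1] is stable.

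**Proof of (b) and (c).** Take $X$ to be the nerve of $\mathcal G$ and $\omega=1$. On $T^d_L$ the two models have the same flat subspace $\ell^2F(T^d_L)$ and the same ground space.

An element of $Z(U,U)$ is a matrix on $F(U)$ that preserves boundary labels. So it also acts on the qudits of [1] in $U$, it preserves fake-flatness, and its action on ground states is the same. This proves (b) and the upper bound in (c).

For the lower bound, let $O$ act on the qudits of [1] in a set $\Omega$ of cells. Let $\Omega^+$ be the subcomplex generated by the simplices having a face in $\Omega$. Changing the labels of [1] in $\Omega$ changes our labels only in $\Omega^+$. Our labels on $\Omega^+$ also determine those of [1] there.

So the compression of $O$ to the flat subspace is the compression of an operator on our qudits in $\Omega^+$. Since $|\Omega^+|\le C'_d|\Omega|$, Theorem 3(a) gives the lower bound. ∎

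## 7. Two examples

**Stable models that distinguish more manifolds than any crossed module.** Let $d=4$ and $\omega=1$. Let $X$ be the homotopy fibre of the squaring map $K(\mathbb Z/2,2)\to K(\mathbb Z/2,4)$. Only $\pi_2$ and $\pi_3$ are nonzero, so $\kappa=1$ and the model is stable.

For a simply connected closed $M$, we have $H^3(M;\mathbb Z/2)=0$. So $g(M)$ counts the classes $x\in H^2(M;\mathbb Z/2)$ with $x^2=0$. Thus
$$g(S^2\times S^2)=4,\qquad g(\mathbb{CP}^2\,\#\,\overline{\mathbb{CP}}{}^2)=2.$$
Every model of [1] has the same degeneracy on these two manifolds, namely $|(\pi_2\times\pi_2)/\pi_1|$.

**The twist can change $\kappa$.** Let $d=3$ and $X=K(\mathbb Z/3,2)$. Without a twist, $\kappa=1$.

Now take $\omega=\exp(2\pi i\,\iota^2/3)$, where $\iota$ is the fundamental class. Loops at $b\in H^2(M;\mathbb Z/3)$ are classes $a\in H^1(M;\mathbb Z/3)$, and their phase is $\exp(\pm4\pi i\langle a\cup b,[M]\rangle/3)$. By Poincaré duality only $b=0$ is admissible, so $\kappa=\infty$.
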